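\documentclass[11pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prp}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\numberwithin{equation}{section}

\newcommand{\z}{\mathbb{Z}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RP}{\mathcal{RP}}
\newcommand{\ERP}{\widehat{\mathcal{RP}}_1}
\newcommand{\mmm}{\mathfrak{m}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\half}{[\tfrac12]}
\newcommand{\lan}{\langle}
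\newcommand{\ran}{\rangle}
\newcommand{\Lan}{\langle\!\langle}
\newcommand{\Ran}{\rangle\!\rangle}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[The integral homology of $\SL_2$ of discrete valuation rings]
{Congruence subgroups and the integral homology of $\SL_2$ of discrete valuation rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a discrete valuation ring with field of fractions $F$ and residue field $k$, where
$\mathrm{char}(k)\neq2$ and $|k|\neq 3,5,9$. We establish an exact sequence
\[
H_3(\SL_2(A),\z)\to H_3(\SL_2(F),\z)\to H_3(\SL_2(k),B(k);\z)\to 0,
\]
where $B$ is the group of upper triangular matrices. This is the integral form of a localization sequence that
Hutchinson, Mirzaii and Mokari proved over $\z\half$. It follows from an excision theorem for
$\Gamma_0(\mmm)\subset\SL_2(A)$, valid for every local ring with such a residue field. For henselian local rings with
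$|k|\geq11$ we also show that the principal congruence subgroups of $\SL_2$ and of all $\GL_r$ have no homology in
degrees $1$, $2$ and $3$ with finite coefficients of order invertible in $k$. For henselian discrete valuation rings and
such coefficients, this extends the localization sequence to degree four.
\end{abstract}
\maketitle

\section*{Introduction}

Let $A$ be a discrete valuation ring with maximal ideal $\mmm$, residue field $k$ and field of fractions $F$. For $k$
sufficiently large, Hutchinson, Mirzaii and Mokari \cite{HMM} identified the cokernel of
\[
H_3(\SL_2(A),\z\half)\to H_3(\SL_2(F),\z\half)
\]
with $\RP_1(k)\half$, where $\RP_1(k)$ is the refined scissors congruence group. They also determined the second
homology, over $\z\half$, of the group $\Gamma_0(\mmm)$ of matrices in $\SL_2(A)$ that are upper triangular modulo $\mmm$.
Their method decomposes modules under the characters of the group of square classes, so it cannot see the prime $2$. In
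their introduction they raise the question of what form these results should take over $\z$. We answer this question
when the residue characteristic is not $2$.

Call a local ring \emph{admissible} if its residue field $k$ has characteristic different from $2$ and
$|k|\notin\{3,5,9\}$. Put
\[
\ERP(k):=H_3(\SL_2(k),B(k);\z).
\]
There is a natural surjection $\ERP(k)\to\RP_1(k)$ whose kernel is killed by $4$ (Lemma \ref{filt}). Our first result is
the following (Theorem \ref{loc}).

\begin{thmA}
For every admissible discrete valuation ring $A$ there is an exact sequence
\[
H_3(\SL_2(A),\z)\to H_3(\SL_2(F),\z)\to\ERP(k)\to0,
\]
and the map $H_2(\SL_2(A),\z)\to H_2(\SL_2(F),\z)$ is injective.
\end{thmA}

The change of target is necessary. The group $\ERP(\F_q)$ is cyclic of order $q+1$, whereas $\RP_1(\F_q)$ has order
$(q+1)/2$ (Proposition \ref{finite}). Over $\z\half$, the complete case goes back to Hutchinson \cite{H17}. For infinite
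$k$, the statement about $H_2$ is deduced in \cite{HMM} from work of Schlichting \cite{Sch} and of Gille, Scully and
Zhong \cite{GSZ}; our proof does not use their results. Recent integral work on $H_3(\SL_2)$, by Mirzaii and Torres
P\'erez \cite{MTP} and by Torres P\'erez \cite{TP}, compares this group with the refined Bloch group of the same ring.

Theorem A rests on a statement in which the valuation plays no role (Theorem \ref{exc} and Corollary \ref{gamma}).

\begin{thmB}
Let $A$ be any admissible local ring. Reduction modulo $\mmm$ induces isomorphisms
\[
H_i(\SL_2(A),\Gamma_0(\mmm);\z)\simeq H_i(\SL_2(k),B(k);\z)\qquad(i\le3)
\]
and a surjection for $i=4$. Consequently there is an exact sequence
\[
H_3(\SL_2(A),\z)\to\ERP(k)\to H_2(\Gamma_0(\mmm),\z)\to H_2(\SL_2(A),\z)\to I^2(k)\to0 .
\]
\end{thmB}

Here $I(k)$ is the fundamental ideal of the Grothendieck--Witt ring. The corresponding sequence in \cite{HMM} is proved
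for discrete valuation rings and over $\z\half$, as a consequence of localization. We argue in the opposite direction.
We study the principal congruence subgroup $\SL_2(A,\mmm)$ through its action on the join of the residue discs of
$\Pp^1(A)$. The main point is that $\SL_2(k)$ acts trivially on its second homology, modulo the classes that come from
triangular subgroups.

For henselian rings the same action gives information one degree higher (Theorem \ref{acyclic}).

\begin{thmC}
Let $A$ be a henselian local ring with $\mathrm{char}(k)\ne2$ and $|k|\geq11$, and let $n$ be invertible in $A$. Then for
$1\le i\le3$ and all $r\geq1$,
\[
H_i(\SL_2(A,\mmm),\z/n)=0\qquad\text{and}\qquad H_i(\GL_r(A,\mmm),\z/n)=0.
\]
\end{thmC}

Acyclicity of such congruence subgroups in all degrees would imply the rigidity property that underlies the
Friedlander--Milnor conjecture; see \cite{Mil} and \cite[Chapter 5]{Knu}. For $n$ odd, rigidity of $H_3(\SL_2,\z/n)$
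is closely related to the results of \cite{H17}. Theorem C gives rigidity in degrees at most three with arbitrary
$(\z/n)[\SL_2(k)]$-modules as coefficients, and it allows $n$ to be even. It has the following consequence
(Theorem \ref{four}).

\begin{thmD}
If the ring $A$ of Theorem C is a discrete valuation ring, then there are exact sequences
\begin{gather*}
0\to H_3(\SL_2(A),\z/n)\to H_3(\SL_2(F),\z/n)\to H_3(\SL_2(k),B(k);\z/n)\to0,\\
H_4(\SL_2(A),\z/n)\to H_4(\SL_2(F),\z/n)\to H_4(\SL_2(k),B(k);\z/n)\to0.
\end{gather*}
\end{thmD}

\noindent{\bf Remark.} These results fall short of the full goal, which is an integral description of
$H_3(\SL_2(F),\z)$ for an arbitrary field $F$. We do not prove that the first map of Theorem A is injective over $\z$;
our injectivity statement in degree three is the one in Theorem D. Residue characteristic $2$, which is allowed in
\cite{HMM}, is not treated here.

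\subsection*{Overview of the article}
Section \ref{review} relates the pair $(\SL_2,B)$ to refined scissors congruence groups and shows that classes in
$\ERP(k)$ lift to $A$. Section \ref{second} studies the second homology of $\SL_2(A,\mmm)$. Theorem B is proved in
Section \ref{excision} and Theorem A in Section \ref{localization}. Section \ref{hensel} contains the proofs of Theorems
C and D. Section \ref{fin} treats finite residue fields.

\subsection*{Terminology and Notation}
Throughout, $A$ is an admissible commutative local ring, and a bar denotes reduction modulo $\mmm$. Homology has integral
coefficients unless others are shown. We put $U_j=1+\mmm^j$ and
\[
G=\SL_2(A),\qquad \bar G=\SL_2(k),\qquad N=\SL_2(A,\mmm)=\ker(G\to\bar G),\qquad \Gamma_0=\Gamma_0(\mmm).
\]
The diagonal and upper triangular subgroups of $G$ are $T$ and $B$. We write
$h(a)=\mat a00{a^{-1}}$, $e_+(b)=\mat1b01$ and $e_-(b)=\mat10b1$. In $\Pp^1(A)$, the symbols $x$, $1/s$ and $\infty$
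denote the lines through $(x,1)$, $(1,s)$ and $(1,0)$. Since $2\in A^\times$, the group $U_1$ has no $2$-torsion and
$\mu_2(A)=\{\pm1\}$.

\section{Review: the pair $(\SL_2,B)$ and scissors congruence groups}\label{review}

\subsection{The diagonal and triangular subgroups}
The first lemma is a form of the argument of Nesterenko and Suslin \cite{NS}; compare \cite[Section 3]{H17}.

\begin{lem}\label{weights}
Let $I$ be an $A$-module on which $h(a)\in T$ acts by $a^2$. Then $H_j(T,I)=0$ for all $j$, and $(I\otimes_\z I)_T=0$.
In particular $H_j(T)\simeq H_j(B)$ for $j\le2$.
\end{lem}
\begin{proof}
Choose a unit $a$ such that $a^2-1$ is a unit. The element $h(a)$ acts on $H_j(T,I)$ both trivially and as $a^2$, so
this group vanishes.

The group $(I\otimes I)_T$ is a module over the quotient of $A\otimes_\z A$ by the elements $a^2\otimes a^2-1$,
$a\in A^\times$. Suppose that this ring is not zero. Then there are homomorphisms $\sigma,\tau$ from $A$ to a field
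with $\sigma(a)\tau(a)=\pm1$ for all units $a$. If $\bar a\neq0,-1$, then $s=\sigma(a)$ satisfies one of the four
equations $(1+s)(s\pm1)=\pm s$. Every element of $A$ is a sum of two such units, so $\sigma(A)$ is finite. The same
holds for $\tau(A)$. Hence both maps factor through $k$, and $k=\F_q$ with $q=p^d$. Moreover $q-1$ divides $2(1+p^j)$
for some $0\le j<d$. Thus $q-1\le2+2q/p$, which forces $q\in\{3,5,9\}$, a contradiction.

The last claim follows from the Hochschild--Serre spectral sequence of $B=T\ltimes A$.
\end{proof}

\subsection{Refined scissors congruence groups}
Let $\RR_A=\z[A^\times/(A^\times)^2]$, with basis elements $\lan a\ran$ and augmentation ideal $\II_A$, and put
$\Lan a\Ran=\lan a\ran-1$. Let $L_p$ be the free abelian group on the $(p+1)$-tuples in $\Pp^1(A)$ with pairwise
distinct reductions. We use the following facts from \cite[Section 3]{H17}.

The complex $L_\bullet\to\z$ is exact in degrees less than $|k|$. The group $G$ is transitive on pairs, with
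stabilizer $T$. Triples have stabilizer $\{\pm1\}$, and $(L_2)_G=\RR_A$. The $\RR_A$-module
$\RP(A)=\mathrm{coker}((L_4)_G\to(L_3)_G)$ is generated by symbols $[x]$, where $x$ and $1-x$ are units. Up to a unit
factor, the boundary map $\RP(A)\to\RR_A$ is
\[
\lambda_1[x]=\Lan x\Ran\Lan1-x\Ran,
\]
and $\RP_1(A)$ is its kernel. The scissors congruence group $\PP(A)$ is defined in the same way with $\GL_2(A)$ in
place of $G$. It is generated by the classes $[x]$ of the tuples $(0,\infty,1,x)$, subject to the five-term relations.

\begin{lem}\label{filt}
The group $H_3(G,B)$ has a natural filtration with three graded pieces: a quotient of $H_2(T)$, a quotient of
$\II_A\otimes\{\pm1\}$, and $\RP_1(A)$ on top. The first two pieces are killed by $2$.
\end{lem}
\begin{proof}
Let $Z=\ker(L_0\to\z)$, so that $H_i(G,B)=H_{i-1}(G,Z)$. The complex $L_{\ge1}$ gives a spectral sequence
$E^1_{p,q}=H_q(G,L_p)$, $p\geq1$, which converges to $H_{p+q}(G,B)$ in the degrees that concern us. We have
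\[
E^1_{1,2}=H_2(T),\qquad \ker d^1_{2,1}=\II_A\otimes\{\pm1\},\qquad E^2_{3,0}=\RP_1(A),\qquad
E^2_{1,1}=A^\times/\{\pm1\}.
\]
The composite $E^2_{1,1}\to H_2(G,B)\to H_1(B)=A^\times$ is $a\mapsto a^{\pm2}$, which is injective. Hence
$d^2_{3,0}=0$, and we obtain the filtration. The lowest piece consists of the classes
$m\otimes((0)-(\infty))\in H_2(G,Z)$ with $m\in H_2(T)=\bigwedge^2A^\times$. The element $\mat0{-1}10$ fixes $m$ and
exchanges $0$ and $\infty$, so these classes are killed by $2$.
\end{proof}

\subsection{Lifting classes from the residue field}

\begin{prp}\label{lift}
The map $H_3(G,B)\to H_3(\bar G,\bar B)=\ERP(k)$ is surjective.
\end{prp}
\begin{proof}
Reduction is surjective on the two lower pieces of Lemma \ref{filt}. So it suffices to show that
$\RP_1(A)\to\RP_1(k)$ is onto. Let $\LL$ be the kernel of the surjection $\RP(A)\to\RP(k)$. Lift an element of
$\RP_1(k)$ to $\RP(A)$, and let $\omega\in\RR_A$ be its image under $\lambda_1$. We must show that $\omega$ lies in the
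ideal $\lambda_1(\LL)$.

The element $\omega$ vanishes in $\RR_k$. It also vanishes in the Grothendieck--Witt ring of $A$, because the forms
$\lan x,1-x\ran$ and $\lan1,x(1-x)\ran$ are isometric. After adding and subtracting common terms, we can therefore write
$\omega=\sum_i(\lan a_i'\ran-\lan a_i\ran)$, where $\bar a_i=\bar a_i'$, and where $a_i$ and $a_i'$ are the values of
one quadratic form over $A$ on two orthogonal bases $(v_i)$ and $(v_i')$. The isometry $\bar v_i'\mapsto\bar v_i$ is a
product of reflections, so it lifts to $A$. Thus we may assume that $v_i'\equiv v_i$ modulo $\mmm$.

Let $v_i,v_j$ be basis vectors with values $a,b$, and put $d=b/a$. For $s\in\mmm$, replacing these vectors by
$v_i+sv_j$ and $v_j-dsv_i$ multiplies both values by $u=1+ds^2$. Moves of this kind, together with rescalings by $U_1$,
transform $v_1$ into $v_1'$. By induction on the rank they transform one basis into the other. Hence $\omega$ lies in
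the ideal generated by the elements $\Lan u\Ran(1+\lan d\ran)$, where $d\in A^\times$, $s\in\mmm$ and $u=1+ds^2$.

Choose a unit $t$ such that $c=1+dt^2$ is a unit. Then $\lambda_1[1/c]=(1-\lan c\ran)(1+\lan d\ran)$. Put
\[
t'=\frac{t+s}{1-dst},\qquad c'=1+dt'^2=\frac{cu}{(1-dst)^2}.
\]
Then $[1/c]-[1/c']$ belongs to $\LL$, and its image under $\lambda_1$ is $\lan c\ran\Lan u\Ran(1+\lan d\ran)$.
\end{proof}

\section{The second homology of the principal congruence subgroup}\label{second}

\subsection{The join of the residue discs}
Let $X$ be the simplicial complex whose simplices are the finite subsets of $\Pp^1(A)$ with pairwise distinct
reductions. This is the complex $Y(A)$ of \cite{H26}. It maps onto the full simplex $\Delta$ with vertex set
$\Pp^1(k)$. For $S\subseteq\Pp^1(k)$, let $X_S$ be the subcomplex lying over $S$. It is the join of the residue discs
over $S$, and so it is $(|S|-2)$-connected. Therefore the map from equivariant homology
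\begin{equation}\label{join}
H_i^N(X_S)\to H_i(N)\quad\text{is bijective for $i\le|S|-2$ and surjective for $i=|S|-1$.}
\end{equation}
This holds with any trivial coefficients.

The group $N$ preserves each disc, so the stabilizer of a simplex fixes it pointwise. The group $\GL_2(A)$ normalizes
$N$ and is transitive on ordered triangles of $X$. Using $N=e_-(\mmm)h(U_1)e_+(\mmm)$, one checks the following on the
triangle $(\infty,0,1)$.
\begin{itemize}
\item[(a)] $N$ is transitive on the vertices over a given vertex of $\Delta$, and on the edges over a given edge.
\item[(b)] The stabilizer $N_x$ of a vertex is isomorphic to $U_1\ltimes\mmm$. The stabilizer of an edge $\{x,y\}$
consists of the elements $t_{xy}(w)$, $w\in U_1$, which act by $w$ on the line $x$ and by $w^{-1}$ on the line $y$.
Triangles have trivial stabilizer.
\item[(c)] If $\bar x=\bar x'$, the triangles $(x,y,z)$ and $(x',y,z)$ are $N$-equivalent if and only if the
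cross-ratio
\[
\frac{\det(x',y)\det(x,z)}{\det(x,y)\det(x',z)}\in U_1
\]
is a square.
\end{itemize}

\begin{lem}\label{h1}
There is an isomorphism of $\bar G$-modules $H_1(N)\simeq\mathfrak{sl}_2(k)\otimes_k\mmm/\mmm^2$.
\end{lem}
\begin{proof}
We must show that $[N,N]$ contains $e_\pm(\mmm^2)$ and $h(U_2)$. For $a,b\in\mmm$ we have
$[h(1+a),e_+(b)]=e_+((2+a)ab)$, and similarly for $e_-$. This gives $e_\pm(\mmm^2)$. With $c=1+ab$, the identity
$e_+(a)e_-(b)=e_-(b/c)h(c)e_+(a/c)$ then shows that $h(c)\in[N,N]$. Such elements $c$ generate $U_2$.
\end{proof}

Let $\mathcal F\subseteq H_2(N)$ be the subgroup generated by the images of the groups $H_2(N_x)$, $x\in\Pp^1(A)$. The
rest of this section proves the following theorem.

\begin{thm}\label{central}
The group $\bar G$ acts trivially on $H_2(N)/\mathcal F$.
\end{thm}

This follows from Propositions \ref{inject} and \ref{trivial}.

\subsection{Splittings along vertices and edges}

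\begin{prp}\label{inject}
The kernel of the $\bar G$-homomorphism $H_2(N)\simeq H_2^N(X)\to H_2(X/N)$ is $\mathcal F$.
\end{prp}
\begin{proof}
The kernel is the image of $H_2^N(X^{(1)})$, where $X^{(1)}$ is the $1$-skeleton, and it contains $\mathcal F$. Let
$\varphi:H_2(N)\to\q/\z$ vanish on $\mathcal F$. We must show that $\varphi$ vanishes on the kernel.

Let $E$ be the central extension of $N$ by $\q/\z$ that corresponds to $\varphi$. It splits over each $N_x$. Choose a
splitting for one point of each disc, and transport it by conjugation. This gives an $N$-equivariant family of
splittings $s_x:N_x\to E$. For an edge $\{x,y\}$ define
\[
\psi_{xy}\in\Hom(U_1,\q/\z),\qquad \psi_{xy}(w)=s_x(t_{xy}(w))\,s_y(t_{xy}(w))^{-1}.
\]
Then $\psi_{xy}=\psi_{yx}$, and by (a) this character depends only on $\bar x$ and $\bar y$.

It suffices to choose the splittings so that every $\psi_{xy}$ vanishes. Indeed, $E$ then splits over the fundamental
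group of the graph of groups defined by the action of $N$ on $X^{(1)}$, and the second homology of that group is
$H_2^N(X^{(1)})$.

\medskip
\emph{Step 1: a relation on each tetrahedron.} For four distinct points of $\Pp^1(k)$, consider the three characters
\[
P_1=\psi_{01}+\psi_{23},\qquad P_2=\psi_{02}+\psi_{13},\qquad P_3=\psi_{03}+\psi_{12},
\]
where the indices label the points. We claim:
\begin{equation}\label{tetra}
\text{$P_1,P_2,P_3$ agree on $U_2$, and if two of them are equal then all three are equal.}
\end{equation}

Choose coordinates in which the points are $\bar\infty,\bar1,\bar\kappa,\bar0$, in this order. Let $\kappa$ be any lift of
$\bar\kappa$, and let $a\in\mmm$. Put
\begin{gather*}
x_0=\infty,\qquad x_1=1,\qquad x_2=\frac{\kappa(2+\kappa a)}{2+a},\qquad x_3=0,\qquad s=-a(2+a),\\
w_1=1+a,\qquad w_2=1+\kappa a,\qquad w_3=1.
\end{gather*}
Then $1-sx_i=w_i^2$ for $i=1,2,3$. For distinct $i,j\in\{1,2,3\}$ we have
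\[
(x_i-x_j)(1,0)=(x_i,1)-(x_j,1),\qquad (x_i-x_j)(1,s)=w_j^2(x_i,1)-w_i^2(x_j,1).
\]
Thus the element $\tau_{ij}=\tau_{ji}:=t_{x_ix_j}(w_j/w_i)$ sends $\infty$ to $1/s$. The quotient of two of these
elements fixes $\infty$ and one of the points $x_i$. Comparing eigenvalues gives
\begin{align*}
r_1&:=\tau_{12}^{-1}\tau_{13}=t_{x_1x_0}(w_3/w_2),\\
r_3&:=\tau_{13}^{-1}\tau_{23}=t_{x_3x_0}(w_2/w_1),\\
r_2&:=\tau_{23}^{-1}\tau_{12}=t_{x_2x_0}(w_1/w_3).
\end{align*}
The relation $r_1r_3r_2=1$ holds in $N_{x_0}$, so it is preserved by $s_{x_0}$. The equation that defines $r_i$ holds in
$N_{x_i}$, so it is preserved by $s_{x_i}$. Evaluating $s_{x_1}(r_1)s_{x_3}(r_3)s_{x_2}(r_2)$ in these two ways gives
\[
\psi_{01}(w_3/w_2)+\psi_{03}(w_2/w_1)+\psi_{02}(w_1/w_3)
=\psi_{13}(w_3/w_1)+\psi_{23}(w_2/w_3)+\psi_{12}(w_1/w_2).
\]
That is,
\[
(P_3-P_2)(1+a)=(P_3-P_1)(1+\kappa a)
\]
for all $a\in\mmm$ and all lifts $\kappa$. Varying $\kappa$ shows that $P_3-P_1$ kills all elements $1+ab$ with
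$a,b\in\mmm$. Hence it kills $U_2$, and so does $P_3-P_2$. Also $P_3=P_2$ if and only if $P_3=P_1$. As the labelling was
arbitrary, \eqref{tetra} follows.

\medskip
\emph{Step 2: changing the splittings.} We may multiply $s_x$ by any character $\alpha$ of $N_x$, equivariantly over the
disc of $x$. This adds $\alpha\circ t_{xy}$ to $\psi_{xy}$. For $x=\infty$ we have
\[
t_{\infty y}(w)=\begin{pmatrix}w&y(w^{-1}-w)\\0&w^{-1}\end{pmatrix}.
\]
The upper left entry defines a homomorphism $N_\infty\to U_1$, and the upper right entry defines a homomorphism
$N_\infty\to\mmm/\mmm^2$. The first shows that, for a given $x$, we can add one arbitrary character of $U_1$ to all the
$\psi_{xy}$ at once. The second shows that, for given $y$ and $y'$ with $\bar x,\bar y,\bar y'$ distinct, we can add any
character of $U_1/U_2$ to $\psi_{xy'}$ while leaving $\psi_{xy}$ unchanged.

Fix three distinct points $b,c,d\in\Pp^1(k)$. The group $\Hom(U_1,\q/\z)$ is $2$-divisible, so changes of the first kind
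achieve $\psi_{bc}=\psi_{cd}=\psi_{db}=0$. Let $z$ be any other point. By \eqref{tetra}, the characters $\psi_{zb}$,
$\psi_{zc}$ and $\psi_{zd}$ agree on $U_2$. We can therefore change the splitting over $z$ so that
$\psi_{zb}=\psi_{zc}=0$. Then $\psi_{zd}=0$ by \eqref{tetra}. Do this for every $z$. Finally, for two such points $z$ and
$z'$, applying \eqref{tetra} to $\{b,c,z,z'\}$ gives $\psi_{zz'}=0$.
\end{proof}

\subsection{The quotient complex}

\begin{prp}\label{trivial}
The group $\bar G$ acts trivially on $H_2(X/N)$.
\end{prp}
\begin{proof}
Write $[x,y,z]$ for the oriented cell of $X/N$ defined by a triangle. By (a), the map $X/N\to\Delta$ is bijective on
vertices and edges. It is surjective on all cells, and $\Delta$ is contractible. So $H_2(X/N)$ is generated by the
differences $m$ of two cells over the same triangle of $\Delta$. By (a) again, we can represent these two cells by
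triangles that share any prescribed edge.

Choose coordinates in which $m=[1/s,0,1]-[\infty,0,1]$ with $s\in\mmm$. Let $\bar\mu\in k^\times$ with $\bar\mu^2\neq1$.
Choose $\tau\in A$ with $1+2\bar\tau=\bar\mu$, and put
\[
\mu=\frac{1+2\tau+s\tau^2}{1+2s\tau+s\tau^2},\qquad\lambda=\mu^2 .
\]
Then $\mu$ lifts $\bar\mu$, and
\[
\frac{1-s\lambda}{1-s}=\left(\frac{1-s\tau^2}{1+2s\tau+s\tau^2}\right)^2 .
\]
By (c), it follows that
\[
[1/s,1,\lambda]=[\infty,1,\lambda]\qquad\text{and}\qquad[1/s,0,\lambda]=[1/(s\lambda^{-1}),0,\lambda].
\]
Subtract the boundary of $(\infty,0,1,\lambda)$ from that of $(1/s,0,1,\lambda)$. In $H_2(X/N)$ we obtain
\[
m=[1/s,0,\lambda]-[\infty,0,\lambda]=[1/(s\lambda^{-1}),0,\lambda]-[\infty,0,\lambda]=h(\mu)\,m .
\]
Hence $m$ is fixed by the stabilizer in $\bar G$ of $(\bar\infty,\bar0)$. By symmetry it is also fixed by the
stabilizers of $(\bar\infty,\bar1)$ and $(\bar0,\bar1)$.

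The first two of these tori generate $\bar B$. Indeed, the unipotent elements of the group they generate form a nonzero
additive subgroup of $k$ that is stable under multiplication by squares. The third torus is not contained in the maximal
subgroup $\bar B$. So $m$ is fixed by $\bar G$.
\end{proof}

\section{Excision for the pair $(\SL_2(A),\Gamma_0(\mmm))$}\label{excision}

Let $\St=\ker(\z[\Pp^1(k)]\to\z)$ be the Steinberg module. Since $G/\Gamma_0=\bar G/\bar B=\Pp^1(k)$, we have
\begin{equation}\label{shift}
H_i(G,\Gamma_0)=H_{i-1}(G,\St),\qquad H_i(\bar G,\bar B)=H_{i-1}(\bar G,\St).
\end{equation}

\subsection{Two vanishing statements}

\begin{lem}\label{van2}
We have $H_0(\bar G,H_2(N)\otimes\St)=0$.
\end{lem}
\begin{proof}
The group $\bar G$ is doubly transitive on $\Pp^1(k)$, and
$(\bar0)-(\bar\infty)=((\bar0)-(\bar1))+((\bar1)-(\bar\infty))$. Hence $\St_{\bar G}=0$. By Theorem \ref{central}, it
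remains to show that $(\mathcal F\otimes\St)_{\bar G}=0$. This group is generated by the classes
$m\otimes((\bar y)-(\bar\infty))$ with $m\in H_2(N_\infty)$ and $y\in A$.

Put $T_1=h(U_1)$, and let $p:H_2(N_\infty)\to H_2(T_1)$ be induced by the projection of $N_\infty=T_1\ltimes\mmm$. The
kernel of $p$ is an extension of $H_1(T_1,\mmm)$ by a quotient of $\mmm\otimes_\z\mmm$. On the $A$-module
$H_1(T_1,\mmm)$, the element $h(a)$ acts by $a^2$. By Lemma \ref{weights}, the kernel of $p$ has trivial
$T$-coinvariants. Now $T$ fixes $(\bar0)-(\bar\infty)$, and $p$ is invariant under conjugation by $e_+(y)$. So in
$(\mathcal F\otimes\St)_{\bar G}$ we have
\[
m\otimes((\bar y)-(\bar\infty))=p(m)\otimes((\bar0)-(\bar\infty)).
\]
It is therefore enough to treat $\xi=m\otimes((\bar0)-(\bar\infty))$ with $m\in H_2(T_1)$. The displayed identity gives
$m\otimes((\bar1)-(\bar\infty))=\xi$. The same identity for $N_0$ gives $m\otimes((\bar1)-(\bar0))=-\xi$. Subtracting, we
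find $\xi=2\xi$.
\end{proof}

\begin{lem}\label{van1}
Let $W=\mathfrak{sl}_2(k)$. Then $H_j(\bar G,W\otimes\St)=0$ for $j=0,1$.
\end{lem}
\begin{proof}
The groups $C_p$ of oriented $p$-chains of $\Delta$, for $p\geq1$, form a resolution of $\St$. So it suffices to show
that $H_1(\bar G,W\otimes C_1)=0$ and that the sequence of $k$-vector spaces
\begin{equation}\label{cx}
(W\otimes C_3)_{\bar G}\to(W\otimes C_2)_{\bar G}\to(W\otimes C_1)_{\bar G}\to0
\end{equation}
is exact.

The module $C_1$ is induced from the sign character of the monomial subgroup. By Lemma \ref{weights},
$H_1(\bar T,W)=k^\times\otimes W^{\bar T}$. The Weyl element acts by $-1$ on both factors, and $2$ is invertible on $W$.
Hence $H_1(\bar G,W\otimes C_1)=0$.

Since $W$ is self-dual, the $k$-linear dual of \eqref{cx} consists of the $\bar G$-equivariant alternating cochains on
$\Delta$ with values in $W$. Identify $W$ with the space of vector fields $f(t)\partial_t$ on $\Pp^1$, where
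$\deg f\le2$. Let $\eta_{xy}$ be the field that vanishes at $x$ and $y$ and has derivative $1$ at $x$. Thus
\[
\eta_{xy}=\frac{(t-x)(t-y)}{x-y}\,\partial_t,\qquad \eta_{x\infty}=-\eta_{\infty x}=(t-x)\,\partial_t .
\]
The cochain $\eta$ is $\GL_2(k)$-equivariant. Every $\bar G$-equivariant $1$-cochain is a multiple of $\eta$, because
$W^{\bar T}$ is a line. The coboundary $\omega=\delta\eta$ satisfies
\[
(a-b)\,\omega(\infty,a,b)=\bigl(t^2-(a+b)t+a^2-ab+b^2\bigr)\partial_t\neq0.
\]
This proves exactness of \eqref{cx} at the $C_1$ term.

Let $c$ be an equivariant $2$-cocycle. Each triangle $\sigma$ of $\Delta$ is rotated by a non-scalar element of
$\bar G$, whose fixed space in $W$ is a line. So $c(\sigma)=f(\sigma)\omega(\sigma)$ for a function $f$ on unoriented
triangles. For $(a,b)=(0,1),(0,y),(1,y)$, the three polynomials above have determinant $\pm2y(y-1)\neq0$. Thus the four
values of $\omega$ on the faces of a tetrahedron span $W$, and $\delta\omega=0$ is the only linear relation among them. It
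follows that $f$ takes the same value on all faces of any tetrahedron. Hence $f$ is constant and $c=\delta(f\eta)$.
\end{proof}

\subsection{Proof of Theorem B}

\begin{thm}\label{exc}
The map $H_i(G,\Gamma_0)\to H_i(\bar G,\bar B)$ is bijective for $i\le3$ and surjective for $i=4$.
\end{thm}
\begin{proof}
The module $\St$ is a free abelian group on which $N$ acts trivially. So there is a spectral sequence
\[
E^2_{p,q}=H_p(\bar G,H_q(N)\otimes\St)\Longrightarrow H_{p+q}(G,\St).
\]
By Lemmas \ref{h1}, \ref{van2} and \ref{van1}, the terms $E^2_{0,1}$, $E^2_{1,1}$ and $E^2_{0,2}$ vanish. Hence
$H_j(G,\St)\to H_j(\bar G,\St)$ is bijective for $j\le2$ and surjective for $j=3$. Now apply \eqref{shift}.
\end{proof}

\begin{cor}\label{gamma}
There is an exact sequence
\[
H_3(G)\to\ERP(k)\xrightarrow{\ \partial\ }H_2(\Gamma_0)\to H_2(G)\to I^2(k)\to0,
\]
and the image of $\partial$ is contained in the image of $H_2(T)$.
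\end{cor}
\begin{proof}
Exactness at the second and third terms follows from Theorem \ref{exc} and the long exact sequence of the pair. The
exact sequence $H_2(\Gamma_0)\to H_2(G)\to I^2(k)\to0$ is proved over $\z$ in \cite[Section 4.3]{HMM}, for all local rings
with $|k|\geq4$. By Proposition \ref{lift} and Theorem \ref{exc}, the map $H_3(G,B)\to H_3(G,\Gamma_0)$ is onto. So the
image of $\partial$ comes from $H_2(B)$, which equals $H_2(T)$ by Lemma \ref{weights}.
\end{proof}

\section{The localization sequence}\label{localization}

In this section $A$ is a discrete valuation ring with uniformizer $\pi$. Let $c$ denote conjugation by
$\mat0{-1}{\pi}0$. It is an involution of $\SL_2(F)$ that preserves $\Gamma_0$ and acts on $T$ by inversion. By Ihara's
theorem \cite[Chapter II, Section 1.4]{Ser},
\[
\SL_2(F)=G\ast_{\Gamma_0}c(G).
\]
With any trivial coefficients, we therefore have isomorphisms
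\begin{equation}\label{amalg}
H_j(\SL_2(F),G)\simeq H_j(c(G),\Gamma_0)\xrightarrow{\ c_*\ }H_j(G,\Gamma_0).
\end{equation}
Let $\iota:\Gamma_0\to G$ be the inclusion. Under \eqref{amalg}, the boundary map of the pair $(\SL_2(F),G)$ becomes the
composite
\begin{equation}\label{bdry}
H_j(G,\Gamma_0)\xrightarrow{\ \partial\ }H_{j-1}(\Gamma_0)\xrightarrow{\ c_*\ }H_{j-1}(\Gamma_0)
\xrightarrow{\ \iota_*\ }H_{j-1}(G).
\end{equation}

\begin{lem}\label{zero}
The map \eqref{bdry} is zero whenever the image of $\partial$ is contained in the image of $H_{j-1}(T)$.
\end{lem}
\begin{proof}
Inversion on $T$ is induced by an inner automorphism of $G$. So $\iota_*c_*=\iota_*$ on the image of $H_{j-1}(T)$, and
$\iota_*\partial=0$.
\end{proof}

Define $\Delta_\pi:H_3(\SL_2(F))\to\ERP(k)$ by passing to relative homology, applying \eqref{amalg}, and reducing
modulo $\mmm$.

\begin{thm}\label{loc}
There are exact sequences
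\begin{gather*}
H_3(\SL_2(A))\to H_3(\SL_2(F))\xrightarrow{\ \Delta_\pi\ }\ERP(k)\to0,\\
0\to H_2(\SL_2(A))\to H_2(\SL_2(F))\to H_2(\SL_2(k),B(k))\to0 .
\end{gather*}
\end{thm}
\begin{proof}
By \eqref{amalg} and Theorem \ref{exc}, we have $H_j(\SL_2(F),G)\simeq H_j(\bar G,\bar B)$ for $j\le3$. In the long
exact sequence of the pair $(\SL_2(F),G)$, the boundary map for $j=3$ is zero by Corollary \ref{gamma} and Lemma
\ref{zero}. The boundary map for $j=2$ is zero because $G$ is perfect.
\end{proof}

\section{The third homology of congruence subgroups over henselian rings}\label{hensel}

In this section $A$ is a henselian admissible local ring with $|k|\ge11$, and $n$ is invertible in $A$. Then $U_1$ is
uniquely $2n$-divisible and $\mmm$ is uniquely $n$-divisible. Recall that a uniquely $\ell$-divisible abelian group is
$\F_\ell$-acyclic.

\subsection{A divisibility lemma}

\begin{lem}\label{div}
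Let $R\to R_0$ be a split surjection of henselian local domains whose residue field has at least $11$ elements. Let
$\ell$ be a prime that is invertible in $R$. Then $\ker(\PP(R)\to\PP(R_0))$ is $\ell$-divisible.
\end{lem}
\begin{proof}
For a local domain with such a residue field, the Bloch--Wigner sequence of Suslin \cite{Sus} and Mirzaii \cite{Mir}
gives a natural exact sequence
\[
K_3(R)\to\PP(R)\to S^2_\z(R^\times)\to K_2(R)\to0.
\]
Here $S^2_\z$ is the tensor square modulo the elements $a\otimes b+b\otimes a$, and we have used
$K_2^M(R)=K_2(R)$; see \cite{Mir} and \cite[Section 1.1]{HMM}. Since $R\to R_0$ is split, the kernels of the four maps
induced by it also form an exact sequence.

By Gabber's rigidity theorem \cite{Gab}, $K_*(R,\z/\ell)\simeq K_*(R_0,\z/\ell)$. So the kernels on $K_2$ and $K_3$ are
uniquely $\ell$-divisible. The group $U=\ker(R^\times\to R_0^\times)$ is uniquely $\ell$-divisible by Hensel's lemma.
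Hence so is the kernel on $S^2_\z$, which is $(R_0^\times\otimes U)\oplus S^2_\z(U)$. The kernel on $\PP$ is thus an
extension of one $\ell$-divisible group by another.
\end{proof}

\subsection{Proof of Theorem C}

\begin{thm}\label{acyclic}
The groups $N=\SL_2(A,\mmm)$ and $N_r=\GL_r(A,\mmm)$, $r\ge1$, have trivial homology with coefficients in $\z/n$ in
degrees $1$, $2$ and $3$.
\end{thm}
\begin{proof}
It suffices to use coefficients $\F_\ell$, where $\ell$ is a prime dividing $n$. We begin with $N$.

By (b), all stabilizers of simplices of $X$ are $\F_\ell$-acyclic. Hence $H^N_*(X_S,\F_\ell)=H_*(X_S/N,\F_\ell)$ for every
$S$. By (a) and (c), and because every element of $U_1$ is a square, the map $X/N\to\Delta$ is bijective on cells of
dimension at most $2$. It is surjective on $3$-cells. Together with \eqref{join}, this gives
$H_1(N,\F_\ell)=H_2(N,\F_\ell)=0$. It remains to treat
\[
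M:=H_3(N,\F_\ell)=H_3(X/N,\F_\ell).
\]
Two ordered tetrahedra of $X$ with the same reduction define the same cell of $X/N$ exactly when they have the same
cross-ratio.

\medskip
\emph{Step 1: $\GL_2(A)$ acts trivially on $M$.} Scalars act trivially and $N_2=N\times U_1$, so the action factors
through $\mathrm{PGL}_2(k)$. Let $y\in A$ with $\bar y\neq0,1$, and put $S=\{\bar0,\bar\infty,\bar1,\bar y\}$. By
\eqref{join}, the map $H_3(X_S/N,\F_\ell)\to M$ is surjective. The transformation $g:t\mapsto y/t$ permutes $S$ by a
double transposition. Such a permutation preserves both the orientation and the cross-ratio of a tetrahedron. Therefore
$g$ fixes every oriented $3$-cell of $X_S/N$, and so it acts trivially on $M$.

The elements that act trivially on $M$ thus form a nontrivial normal subgroup of $\mathrm{PGL}_2(k)$. This subgroup
contains $\mathrm{PSL}_2(k)$. It also contains elements of determinant $-\bar y$ for all $\bar y\neq0,1$, and these
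represent every square class. So it is the whole group.

\medskip
\emph{Step 2: $M=0$.} For $y,y'\in A$ with $\bar y=\bar y'\neq0,1$, let $\{y',y\}\in M$ be the class of the cycle
$[0,\infty,1,y']-[0,\infty,1,y]$. These classes generate $M$. By Step 1, the difference of any two ordered tetrahedra
with the same reduction, and with cross-ratios $y'$ and $y$, represents $\{y',y\}$.

Suppose that $f,f':R\to A$ are local homomorphisms that agree modulo $\mmm$. Then $[x]\mapsto\{f'(x),f(x)\}$ defines a
homomorphism $\PP(R)\to M$. Indeed, it sends a five-term relation to the difference of the boundaries of two
$4$-simplices.

Fix $y$ and $y'$. Choose a polynomial ring over $\z$ that maps onto $A$, and let $R_0$ be its henselization at the
preimage of $\mmm$. Then $R_0$ is a normal local domain with residue field $k$, and it maps onto $A$. Let $R$ be the
henselization of $R_0[s]$ at the ideal generated by $s$ and the maximal ideal of $R_0$. This is again a normal domain,
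and $R/sR=R_0$. Extend $R_0\to A$ to $f,f':R\to A$ by $f(s)=0$ and $f'(s)=y'-y$. If $\tilde y\in R_0$ lifts $y$, then
the resulting map $\PP(R)\to M$ sends $[\tilde y+s]-[\tilde y]$ to $\{y',y\}$. By Lemma \ref{div}, the element
$[\tilde y+s]-[\tilde y]$ is divisible by $\ell$. Since $\ell M=0$, we get $\{y',y\}=0$.

\medskip
\emph{Step 3: general linear groups.} The cases $r\le2$ follow from $N_1=U_1$ and $N_2=N\times U_1$. Let $r\geq3$ and
argue by induction. Choose five points of $\Pp^{r-1}(k)$ in general position, and let $Y$ be the join of the five
residue discs over them in $\Pp^{r-1}(A)$. It is $3$-connected, so its $N_r$-equivariant homology agrees with the homology
of $N_r$ in degrees at most $3$.

For $j\le4$, the group $N_r$ is transitive on the simplices of $Y$ that lie over $j$ given points. If $j\le r$, the
stabilizer is an extension of $U_1^j\times N_{r-j}$ by $\mmm^{j(r-j)}$. If $j=4$ and $r=3$, it is the group of scalars
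$U_1$. By induction, these stabilizers have no $\F_\ell$-homology in degrees $1,2,3$. Finally, $Y/N_r$ is the boundary
of a $4$-simplex with at least one $4$-cell attached along its fundamental cycle. So it has no homology in degrees
$1,2,3$ either. The spectral sequence of the action now gives the result.
\end{proof}

\begin{cor}\label{twisted}
Let $\bar H\subseteq\bar G$ be a subgroup with preimage $H\subseteq G$, and let $V$ be a $(\z/n)[\bar H]$-module. Then
$H_i(H,V)\to H_i(\bar H,V)$ is bijective for $i\le3$ and surjective for $i=4$.
\end{cor}
\begin{proof}
By Theorem \ref{acyclic}, $H_j(N,V)=0$ for $1\le j\le3$. Apply the Hochschild--Serre spectral sequence.
\end{proof}

\subsection{Proof of Theorem D}

\begin{thm}\label{four}
Suppose in addition that $A$ is a discrete valuation ring. Then for $j\le4$,
\[
H_j(\SL_2(F),\SL_2(A);\z/n)\simeq H_j(\SL_2(k),B(k);\z/n),
\]
and the boundary map from this group to $H_{j-1}(\SL_2(A),\z/n)$ is zero for $2\le j\le4$.
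\end{thm}
\begin{proof}
The isomorphism follows from \eqref{amalg}, \eqref{shift} and Corollary \ref{twisted} with $V=\St\otimes\z/n$. The
groups $k$ and $U_1$ are uniquely $n$-divisible, so $T\to\bar B$ induces an isomorphism on homology with coefficients in
$\z/n$. By Corollary \ref{twisted}, $H_i(T,\z/n)\to H_i(\Gamma_0,\z/n)$ is then bijective for $i\le3$. Now apply Lemma
\ref{zero}.
\end{proof}

\section{The case of finite residue fields}\label{fin}

In this section $k=\F_q$, where $q$ is a power of the odd prime $p$ and $q\ne3,5,9$.

\begin{prp}\label{finite}
The group $\ERP(\F_q)$ is cyclic of order $q+1$, and $\RP_1(\F_q)$ is its quotient of order $(q+1)/2$.
\end{prp}
\begin{proof}
The module $\St$ is free over a Sylow $p$-subgroup of $\bar G$, so the finite group $\ERP(\F_q)=H_2(\bar G,\St)$ has no
$p$-torsion. Away from $p$, the cohomology of $\bar G$ has period $4$ and $H_3(\bar G)$ is cyclic of order $q^2-1$; see
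\cite[Section 3]{H13}. By periodicity, $H_3(\bar B)=\z/(q-1)$ injects into it. Also $H_2(\bar B)=0$. Hence $H_3(\bar G)$
maps onto $\ERP(\F_q)$, and this group is cyclic of order $q+1$.

By Lemma \ref{filt}, it follows that $\RP_1(\F_q)$ is the image of $H_3(\bar G)$. This image is the refined Bloch group,
which has order $(q+1)/2$ by \cite[Sections 4 and 7]{H13}.
\end{proof}

\begin{cor}
For any discrete valuation ring $A$ with residue field $\F_q$, the cokernel of
$H_3(\SL_2(A),\z)\to H_3(\SL_2(F),\z)$ is cyclic of order $q+1$. For any local ring $A$ with residue field $\F_q$, the map
$H_2(\Gamma_0(\mmm),\z)\to H_2(\SL_2(A),\z)$ is surjective, and its kernel is cyclic of order dividing $q+1$.
\end{cor}
\begin{proof}
Combine Proposition \ref{finite} with Theorem \ref{loc} and Corollary \ref{gamma}, and use $I^2(\F_q)=0$.
\end{proof}

The first statement applies to the local ring of a global field at any place with such a residue field. For local fields
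we obtain the following $p$-adic analogue of Milnor's conjecture in low degrees.

\begin{cor}
Let $F$ be a non-archimedean local field with valuation ring $A$ and residue field $\F_q$, where $q\geq11$ is odd. Let
$n$ be prime to $q$, and let $V$ be a finite $(\z/n)[\SL_2(\F_q)]$-module. Then the comparison maps from continuous to
abstract cohomology,
\[
H^i_{\mathrm{cts}}(\SL_2(A),V)\to H^i(\SL_2(A),V),\qquad H^i_{\mathrm{cts}}(\SL_2(F),\z/n)\to H^i(\SL_2(F),\z/n),
\]
are bijective for $i\le3$ and injective for $i=4$.
\end{cor}
\begin{proof}
The group $N$ is an open pro-$p$ subgroup of $G$. So the continuous cohomology of $G$ and of $\Gamma_0$ is the cohomology
of $\bar G$ and of $\bar B$. By Theorem \ref{acyclic}, $H^j(N,V)=0$ for $1\le j\le3$. This proves the assertion for $G$,
and in the same way for $\Gamma_0$ and $c(G)$. For $\SL_2(F)$, compare the continuous and abstract Mayer--Vietoris
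sequences of the amalgam $G\ast_{\Gamma_0}c(G)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Gab} O. Gabber, \emph{$K$-theory of Henselian local rings and Henselian pairs}, Contemp. Math. 126 (1992),
59--70.

\bibitem{GSZ} S. Gille, S. Scully and C. Zhong, \emph{Milnor--Witt $K$-groups of local rings}, Adv. Math. 286 (2016),
729--753.

\bibitem{H13} K. Hutchinson, \emph{A Bloch--Wigner complex for $\SL_2$}, J. K-Theory 12 (2013), 15--68.

\bibitem{H17} K. Hutchinson, \emph{The third homology of $\SL_2$ of local rings}, J. Homotopy Relat. Struct. 12 (2017),
931--970.

\bibitem{H26} K. Hutchinson, \emph{Bloch groups of local rings with residue field $\F_2$}, arXiv:2611.16635.

\bibitem{HMM} K. Hutchinson, B. Mirzaii and F. Y. Mokari, \emph{The homology of $\SL_2$ of discrete valuation rings},
Adv. Math. 402 (2022); arXiv:2007.11159.

\bibitem{Knu} K. P. Knudson, \emph{Homology of linear groups}, Progr. Math. 193, Birkh\"auser, 2001.

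\bibitem{Mil} J. Milnor, \emph{On the homology of Lie groups made discrete}, Comment. Math. Helv. 58 (1983), 72--85.

\bibitem{Mir} B. Mirzaii, \emph{A Bloch--Wigner exact sequence over local rings}, J. Algebra 476 (2017), 459--493.

\bibitem{MTP} B. Mirzaii and E. Torres P\'erez, \emph{A refined scissors congruence group and the third homology of
$\SL_2$}, arXiv:2307.08872.

\bibitem{NS} Yu. P. Nesterenko and A. A. Suslin, \emph{Homology of the general linear group over a local ring, and
Milnor's $K$-theory}, Math. USSR-Izv. 34 (1990), 121--145.

\bibitem{Sch} M. Schlichting, \emph{Euler class groups and the homology of elementary and special linear groups}, Adv.
Math. 320 (2017), 1--81.

\bibitem{Ser} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem{Sus} A. A. Suslin, \emph{$K_3$ of a field, and the Bloch group}, Proc. Steklov Inst. Math. 183 (1991),
217--239.

\bibitem{TP} E. Torres P\'erez, \emph{Remarks on the refined scissors congruence group and the third homology of
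$\SL_2$}, arXiv:2608.08890.

\end{thebibliography}

\end{document}
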